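\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Doubly stochastic Yule cascades: A counting proof of non-explosion
in the non-reversible case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the non-explosion criterion of Dascaliuc, Pham,
Thomann and Waymire for doubly stochastic Yule cascades without
time-reversibility. The mean number of vertices having $k$ ancestors of bounded
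intensity grows at most geometrically in $k$, while the probability of passing
such a vertex by a given time decays factorially. The proof uses no
independence between subtrees, works under a weaker recurrence hypothesis, and
shows that the mean number of branchings grows at most exponentially in time.
\end{abstract}

\noindent\textbf{Keywords.} Yule cascade, stochastic explosion, branching
Markov chain, first moment method.\\
\textbf{AMS subject classification.} 60J80, 60H30.

\section{Introduction}\label{intro}

Le Jan and Sznitman \cite{lejan} represented solutions of the Navier-Stokes
equations as expectations over a binary branching process in Fourier space,
where the branching rate of a particle depends on its random wave number. Since
the rates are unbounded, such a process, if left unthinned, might branch
infinitely often in finite time. Dascaliuc, Pham, Thomann and Waymire
\cite{part1,part2} studied this question in a general class of models, the
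doubly stochastic Yule cascades. The purpose of this note is to give a simpler
proof of the main theorem of \cite{part2}, its criterion for non-explosion.

Let us first fix the model. Write
$\T=\{\theta\}\cup\bigcup_{n\ge1}\{1,2\}^n$ for the binary tree with root
$\theta$, and $\partial\T=\{1,2\}^\infty$ for its infinite paths. The
generation of a vertex $v$ is $|v|$, its ancestor in generation $j$ is $v|j$
(so $v|0=\theta$), and $u*w$ is the concatenation of $u$ and $w$.

\begin{defi}[Doubly stochastic Yule cascade]
Let $\{X_v\}_{v\in\T}$ be random variables with values in a measurable space
$(S,\mathscr{S})$, and let $\lambda:S\to(0,\infty)$ be measurable. Let the
\emph{clocks} $\{T_v\}_{v\in\T}$ be i.i.d.\ mean-one exponential random
variables, independent of $\{X_v\}_{v\in\T}$. The family of lifetimes
$\{\lambda(X_v)^{-1}T_v\}_{v\in\T}$ is a \emph{doubly stochastic Yule (DSY)
cascade} with intensities $\lambda(X_v)$.
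\end{defi}

\begin{defi}[Explosion time]
The \emph{branching time} of a vertex $v$ and the \emph{explosion time} of the
cascade are
\[
\zeta_v=\sum_{j=0}^{|v|}\frac{T_{v|j}}{\lambda(X_{v|j})},
\qquad
\zeta=\lim_{n\to\infty}\min_{|v|=n}\zeta_v=\sup_{n\ge0}\min_{|v|=n}\zeta_v .
\]
We call the cascade \emph{non-explosive} when $\zeta=\infty$ a.s.
\end{defi}

Suppose that the states along each path form a Markov chain. When this chain is
time-reversible, non-explosion criteria were obtained in \cite{part1} from a
first moment bound on the Laplace transform of $\zeta$ and spectral estimates.
In \cite[Theorem 2.2]{part2}, reversibility is replaced by the assumption that
the chain returns quickly to a set $A$ on which $\lambda$ is bounded.
(Numbered references to \cite{part2} follow its arXiv version.) That theorem is
applied there to cascades of the KPP and Navier-Stokes equations, and its
self-similar case reappears in \cite{fractional}.

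The only proof of this criterion known to us is the original one
\cite[Sections 3--5]{part2}, which has three stages. An inspection process,
analyzed as a nonhomogeneous Galton-Watson process, shows that the successive
visits to $A$ form finite cut-sets and bounds their mean sizes. The cut-sets
are then made the generations of a random reduced tree. Finally, a second
inspection process on that tree produces a second sequence of cut-sets, on
which all clocks exceed a suitably small threshold.

We instead bound the expected number of vertices with $\zeta_v\le t$, sorting
them by the number $k$ of visits to $A$ on their ancestral line. The $k$th
class has mean size at most geometric in $k$, and a member of it has branched
by time $t$ with probability at most $(ct)^k/k!$, where $c$ bounds $\lambda$ on
$A$. Summing an exponential series ends the proof. No auxiliary process or tree
is constructed, and no set has to be shown to be a cut-set. Every probability
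involved concerns a single deterministic path, so the dependence between
different paths plays no role.

\begin{rem}
Both ingredients have precedents. Sorting particles by the number of ancestral
returns is standard in the recurrence theory of branching Markov chains; see
Menshikov and Volkov \cite{MV} and Gantert and M\"uller \cite{GM}. In the
present setting, this sorting and a geometric bound on the means are due to
\cite[Theorem 2.1]{part2}. We derive the bound afresh, by the usual
``many-to-one'' summation over vertices. Weighing the number of vertices against
a factorially small probability is a classical device in first passage
percolation; for trees, see Pemantle and Peres \cite[Section 4]{PP}. Our
contribution is the observation that these two estimates alone prove the
criterion.
\end{rem}

\section{Main results and organization of the paper}\label{results}

We keep the lettering of \cite{part2}. The following two conditions are always
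in force.
\begin{enumerate}
\item[(A)] Along each $s\in\partial\T$, the states $\{X_{s|j}\}_{j\ge0}$ form a
time-homogeneous Markov chain.
\item[(B)] All of these chains have the same transition probability $p(x,dy)$.
\end{enumerate}
We write $\PP_a$ and $\E_a$ when $X_\theta=a$. For $x\in S$ and
$A\in\mathscr{S}$, put $I_0(x,A)=1$ and
\[
I_n(x,A)=\PP_x(X_{s|j}\notin A\ \text{ for } 1\le j\le n),\qquad n\ge1.
\]
This is a measurable function of $x$, determined by $p$ and $A$. The recurrence
hypothesis of \cite{part2} on a set $A$ reads as follows.
\begin{enumerate}
\item[(E)] For some $r>2$ and some $\psi:S\to\mathbb{R}$, one has
$I_n(x,A)\le\psi(x)r^{-n}$ for all $x\in S$ and $n\ge1$.
\end{enumerate}
As in \cite{part2}, a function on $(0,\infty)$ is \emph{locally bounded} when
it is bounded on every bounded set, and so on every interval $(0,b]$.

\begin{thm}[{\cite[Theorem 2.2]{part2}}]\label{main}
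Consider a DSY cascade satisfying \textup{(A)} and \textup{(B)}. Assume
\textup{(E)} with $A=\lambda^{-1}((0,c])$ and $\psi=\phi\circ\lambda$, for some
$c>0$ and some locally bounded $\phi:(0,\infty)\to(0,\infty)$. Then
$\PP_a(\zeta=\infty)=1$ for every $a\in S$.
\end{thm}

The statement in \cite{part2} also assumes conditional independence of sibling
subtrees, called condition (C) there. We do not need it. The argument in fact
gives the following quantitative form, in which (E) is relaxed to a bound on
\[
G(x)=\sum_{n=0}^\infty 2^nI_n(x,A)=\sum_{w\in\T}I_{|w|}(x,A).
\]

\begin{thm}\label{quant}
Consider a DSY cascade satisfying \textup{(A)} and \textup{(B)}. Let $a\in S$,
$A\in\mathscr{S}$ and $c>0$ be such that $\lambda\le c$ on $A$ and
$K:=\sup_{x\in A\cup\{a\}}G(x)<\infty$. Then
\begin{equation}\label{meanbound}
\E_a\card\{v\in\T:\ \zeta_v\le t\}\le Ke^{2Kct}\qquad\forall\,t>0.
\end{equation}
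In particular, $\PP_a(\zeta=\infty)=1$.
\end{thm}

Both theorems are proved in Section \ref{proofs}, which relies on nothing that
follows it. Section \ref{cutsets} recovers the cut-set recurrence theorem of
\cite{part2} as a by-product. Section \ref{examples} treats self-similar
cascades and a critical birth-death example. The explosion criterion and the
$0$--$1$ law of \cite{part2} are separate results, which we do not revisit.

\section{Proof of Theorems \ref{main} and \ref{quant}}\label{proofs}

Call a vertex $v\ne\theta$ \emph{marked} if $X_v\in A$. For $k\ge0$, let $L_k$
be the set of vertices $v$ such that exactly $k$ of the vertices $v|j$,
$1\le j\le|v|$, are marked. These sets partition $\T$. For $k\ge1$, let $\Pi_k$
be the set of marked vertices in $L_k$.

\begin{proof}[Proof of Theorem \ref{quant}]
We first count the vertices of $L_k$. By the definition of $G$, we have
$\E_a\card L_0=G(a)\le K$. For $k\ge1$, a vertex belongs to $L_k$ exactly when
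it has the form $u*w$, where $u\in\Pi_k$ and none of the vertices $u*(w|j)$,
$1\le j\le|w|$, is marked. Here $u$ is unique, being the last marked vertex on
the line. The event $[u\in\Pi_k]$ is determined by the states on the line from
$\theta$ to $u$, and it implies $X_u\in A$. For each fixed pair $u,w$, apply the
Markov property at time $|u|$ along a path through $u*w$. This gives
\begin{equation}\label{recursion}
\E_a\card L_k
=\sum_{u\in\T}\sum_{w\in\T}
 \E_a\big[\mathbf{1}_{[u\in\Pi_k]}\,I_{|w|}(X_u,A)\big]
\le K\,\E_a\card\Pi_k
\le 2K\,\E_a\card L_{k-1},
\end{equation}
where the last step holds because every vertex of $\Pi_k$ has its parent in
$L_{k-1}$. Hence $\E_a\card L_k\le K(2K)^k$ for all $k\ge0$.

Next, if $v\in L_k$ and $\zeta_v\le t$, then the clocks at the $k$ marked
vertices on the line to $v$ sum to at most $ct$. Given the marks, these clocks
are independent mean-one exponentials, so their joint density is at most $1$.
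The conditional probability that they sum to at most $ct$ is therefore at most
$(ct)^k/k!$, the volume of the simplex
$\{y\in[0,\infty)^k:\ y_1+\dots+y_k\le ct\}$. (For $k=0$ this is the trivial
bound $1$.) Consequently,
\[
\sum_{v\in\T}\PP_a(\zeta_v\le t)
\le\sum_{k=0}^\infty\sum_{v\in\T}\PP_a(v\in L_k)\frac{(ct)^k}{k!}
\le\sum_{k=0}^\infty K(2K)^k\frac{(ct)^k}{k!}
=Ke^{2Kct},
\]
which is \eqref{meanbound}. On the event $[\zeta\le t]$, every generation
contains a vertex with $\zeta_v\le t$, so the set in \eqref{meanbound} is
infinite. Thus $\PP_a(\zeta\le t)=0$ for every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Summing the geometric series in (E) gives
\begin{equation}\label{Gbound}
G(x)\le1+\frac{2\psi(x)}{r-2}\qquad\forall\,x\in S.
\end{equation}
On $A$ we have $\lambda\le c$, and so $\psi\le\sup_{(0,c]}\phi<\infty$.
Therefore $K<\infty$ for every $a\in S$, and Theorem \ref{quant} applies.
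\end{proof}

\begin{rem}
The last proof works for any set $A$ that satisfies (E) and on which $\lambda$
and $\psi$ are bounded. Taking $S=(0,\infty)$ and $A=(0,c]$ gives
\cite[Corollary 2.3]{part2}. Note also that in Theorem \ref{main} the marks are
functions of the intensities. For that theorem, it is thus enough that the
clocks be independent of $\{\lambda(X_v)\}_{v\in\T}$.
\end{rem}

\section{Cut-set recurrence}\label{cutsets}

In the terminology of \cite{part2}, $\Pi_k$ is the $k$th \emph{passage set}
through $A$. A \emph{cut-set} is a finite subset of $\T\setminus\{\theta\}$
which meets every infinite path exactly once, and $A$ is \emph{cut-set
recurrent} if each $\Pi_k$ is a.s.\ a cut-set. This property was not needed
above, but the same count establishes it, again without condition (C).

\begin{prop}[{cf.\ \cite[Theorem 2.1]{part2}}]
Assume \textup{(A)}, \textup{(B)} and \textup{(E)}, and let $X_\theta=a$. Then
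$A$ is cut-set recurrent and $\E_a\card\Pi_1\le2+4\psi(a)/(r-2)$. If moreover
$M=\sup_{A\cup\{a\}}\psi<\infty$, then
\[
\E_a\card\Pi_k\le\Big(2+\frac{4M}{r-2}\Big)^k\qquad\forall\,k\ge1.
\]
\end{prop}

\begin{proof}
For $u\in\T$, let $D_u$ be the number of $w\in\T$ such that none of the
vertices $u*(w|j)$, $1\le j\le|w|$, is marked. By (A), (B) and \eqref{Gbound},
$\E_a[D_u\,|\,X_u]=G(X_u)<\infty$. So, almost surely, every $D_u$ is finite.
Since
\[
\card L_0=D_\theta,\qquad
\card\Pi_k\le2\card L_{k-1},\qquad
\card L_k=\sum_{u\in\Pi_k}D_u\qquad(k\ge1),
\]
all the sets $L_k$ and $\Pi_k$ are then finite by induction. Every infinite
path must leave the finite set $L_0\cup\dots\cup L_{k-1}$. It therefore has a
$k$th marked vertex, which is its only vertex in $\Pi_k$. Finally,
$\E_a\card\Pi_1\le2G(a)$, and \eqref{recursion} gives
$\E_a\card\Pi_k\le(2K)^k$ when $K<\infty$. Both bounds now follow from
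\eqref{Gbound}.
\end{proof}

\begin{rem}
The proof in \cite{part2} yields these bounds with $2r$ in place of $4$. The
statement in its arXiv version has $M^k$ as the second bound. This is a
misprint, as $A=S$ and $\psi\equiv1$ show.
\end{rem}

\section{Examples of non-explosive DSY cascades}\label{examples}

\subsection{Self-similar cascades}
Let $S$ be a multiplicative subgroup of $(0,\infty)$ and let $\lambda$ be
locally bounded. Suppose that along each path
$X_{s|n}=X_\theta R_1\cdots R_n$, where the ratios $R_j$ are i.i.d.\ with a law
that depends neither on the path nor on the initial state. Assume that
$q=\E[R_1^b]<1/2$ for some $b>0$, and take $A=S\cap(0,1]$. By Markov's
inequality,
\[
I_n(x,A)\le\PP(xR_1\cdots R_n>1)\le x^bq^n\qquad\forall\,n\ge1.
\]
Hence $G(x)\le1+2qx^b/(1-2q)$, and Theorem \ref{quant} gives non-explosion from
every initial state. This recovers \cite[Proposition 2.6]{part2}, the criterion
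applied there to the self-similar Navier-Stokes cascade in dimensions $d\ge12$,
and supplements it with the bound \eqref{meanbound}.

\subsection{A birth-death cascade at the critical parameter}
Let $S=\{1,2,\dots\}$, and let $p(1,2)=1$, $p(x,x-1)=\delta$ and
$p(x,x+1)=\beta=1-\delta$ for $x\ge2$. Non-explosion for
$\delta>(2+\sqrt3)/4$ is proved in \cite[Section 10.4]{part2}, where the
endpoint is left undecided. Theorem \ref{quant} covers it.

\begin{prop}
If $(2+\sqrt3)/4\le\delta<1$, then the cascade is non-explosive for every
$\lambda:S\to(0,\infty)$ and every initial state.
\end{prop}

\begin{proof}
Take $A=\{1\}$ and $c=\lambda(1)$. It suffices to show that $G$ is finite
everywhere. The hypothesis gives $\delta>\beta$ and $4\sqrt{\beta\delta}\le1$.
The function $h(x)=(\delta/\beta)^{(x-1)/2}-1$ is therefore nonnegative, and
for $x\ge2$,
\[
1+2\beta h(x+1)+2\delta h(x-1)
=4\sqrt{\beta\delta}\,(\delta/\beta)^{(x-1)/2}-1\le h(x).
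\]
The partial sums $G_N(x)=\sum_{n<N}2^nI_n(x,A)$ satisfy $G_0=0$ and, by the
Markov property,
\[
G_{N+1}(x)=1+2\sum_{y\ge2}p(x,y)G_N(y).
\]
By induction, $G_N(x)\le h(x)$ for all $N$ and all $x\ge2$. Thus
$G(x)\le h(x)$ for $x\ge2$, and $G(1)=1+2G(2)<\infty$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{part1}
R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire,
\emph{Doubly stochastic Yule cascades (Part I): The explosion problem in the
time-reversible case}, J. Funct. Anal. \textbf{284} (2023); arXiv:2103.06912.

\bibitem{part2}
R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire,
\emph{Doubly stochastic Yule cascades (Part II): The explosion problem in the
non-reversible case}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59}
(2023), 1907--1933; arXiv:2107.13182.

\bibitem{fractional}
R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire,
\emph{Navier-Stokes equations with fractional dissipation and associated doubly
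stochastic Yule cascades}, arXiv:2509.10806 (2025).

\bibitem{GM}
N.~Gantert and S.~M\"uller,
\emph{The critical branching Markov chain is transient},
Markov Process. Related Fields \textbf{12} (2006), 805--814;
arXiv:math/0510556.

\bibitem{lejan}
Y.~Le Jan and A.~S.~Sznitman,
\emph{Stochastic cascades and 3-dimensional Navier-Stokes equations},
Probab. Theory Related Fields \textbf{109} (1997), 343--366.

\bibitem{MV}
M.~V.~Menshikov and S.~E.~Volkov,
\emph{Branching Markov chains: qualitative characteristics},
Markov Process. Related Fields \textbf{3} (1997), 225--241.

\bibitem{PP}
R.~Pemantle and Y.~Peres,
\emph{Domination between trees and application to an explosion problem},
Ann. Probab. \textbf{22} (1994), 180--194; arXiv:math/0404044.

\end{thebibliography}
\end{document}
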